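\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Attaching a 2--Handle Along an Arbitrary Suture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a suture of a taut sutured manifold $(N,\gamma)$ and let $Q$ be an essential surface whose boundary crosses $b$. We prove that if $-2\chi(Q)+|\partial Q\cap\gamma|<2|\partial Q\cap b|$, then attaching a 2--handle along $b$ produces a taut sutured manifold, up to lens space summands. Taylor proved a theorem of this kind for sutures lying between two thrice-punctured spheres or two once-punctured tori. Our theorem places no condition on the suture, and its inequality is sharp. We use it to bound the distance between certain degenerating handle additions on a boundary component of any genus.
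\end{abstract}

\maketitle

\section{Introduction}

Gabai \cite{G2} and Lackenby \cite{L} gave conditions under which a taut sutured manifold stays taut after a Dehn filling. Taylor \cite{T1} found the analogue of Lackenby's theorem for attaching a 2--handle along a suture. His result has been used to prove the cabling conjecture for band sums \cite{T2} and, recently, to prove that separating reducing curves on the boundary of a simple manifold are disjoint \cite{Gu}. It applies only when the two surfaces adjacent to the suture are both thrice-punctured spheres or both once-punctured tori. In this paper we remove that restriction.

For a suture $b$ of $(N,\gamma)$, write $N[b]$ for $N$ with a 2--handle attached along $b$, and $\beta$ for the cocore of the handle. A \defn{$b$-boundary compressing disc} for a surface $Q\subset N$ is an embedded disc whose interior misses $Q\cup\partial N$ and whose boundary is the union of an arc in $Q$ and an arc in $b$. We call a sutured manifold \defn{lens-taut} if it is the connected sum of a taut sutured manifold and finitely many, possibly zero, lens spaces. Here a lens space has non-trivial finite fundamental group.

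\begin{theorem}\label{main}
Let $(N,\gamma)$ be a taut sutured manifold and let $b$ be any component of $\gamma$. Let $Q\subset N$ be a properly embedded orientable surface, transverse to $\gamma$, with $|\partial Q\cap b|\geq1$. Assume that no component of $Q$ is a sphere or a disc disjoint from $\gamma$. Then one of the following holds:
\begin{enumerate}
\item $Q$ has a compressing or $b$-boundary compressing disc.
\item $(N[b],\gamma-b)$ is lens-taut.
\item $-2\chi(Q)+|\partial Q\cap\gamma|\geq 2|\partial Q\cap b|$.
\end{enumerate}
\end{theorem}

If $H_1(N[b])$ is torsion-free, for example if $N[b]\subset S^3$, then (2) says that $(N[b],\gamma-b)$ is taut. The inequality is sharp, and the lens spaces cannot be omitted (Example \ref{sharp}).

Conclusion (2) takes the place of two conclusions of Taylor's theorem, and differs from them. It says more when a lens space appears, since it then shows that the rest of the manifold is taut. It says less about $\beta$. Under his hypothesis, Taylor splits off a lens space by a sphere meeting $\beta$ twice, or else isotopes $\beta$ onto the branched surface of a taut hierarchy. We prove neither statement for a general suture. We do show that taut decompositions missing $b$ survive the handle addition (Corollary \ref{decomp}).

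Theorem \ref{main} applies in particular when $b$ is the only suture, whatever the genus of the boundary. Recall that a 3--manifold is \defn{simple} if it has no essential sphere, disc, annulus or torus.

\begin{corollary}\label{QZ}
Let $a$ and $b$ be separating curves on a boundary component of a simple 3--manifold $N$, with $N[a]$ and $N[b]$ both boundary-reducible. If $N$ has a taut sutured structure whose only suture is $b$, then $a$ and $b$ can be isotoped to be disjoint.
\end{corollary}

Qiu and Zhang conjectured this without the tautness assumption (see \cite{Gu}). In that generality Lou and Zhang \cite{LZ} bound the intersection number by 8. Theorem \ref{distance} gives a bound for surfaces of any genus in $N[a]$.

\section{Motivation and Outline}

Put $\mu=|\partial Q\cap b|$ and $I(Q)=|\partial Q\cap\gamma|-2\chi(Q)$. The number $I(Q)$ is the \defn{index} of $Q$, and conclusion (3) reads $I(Q)\geq2\mu$.

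The classical strategy is to decompose $N[b]$ by a hierarchy and bound the index from below in a piece $X$ that fails to be taut. The hierarchy cuts $\beta$ into many arcs, and $Q$ may consist largely of discs of index zero running between them. For this reason the results of \cite{S2,T3} carry a further alternative, the existence of a Gabai disc. Taylor avoids it by keeping the hierarchy away from $\beta$, which is where his hypothesis enters.

We allow $\beta$ to be cut, and use the order of its subarcs. In Section \ref{comb} we count index both inside and outside $X$, and find a contribution of $\mu$ from each of the first and last arcs in $X$. This use of extremal positions is in the spirit of the ordering arguments of Duncan and Howie \cite{DH} and Louder and Wilton \cite{LW}. The count fails only if we find a lens space or a special kind of Gabai disc, which we call a cap.

In Section \ref{caps} we make a similar count at each point where $\beta$ meets a cap. Each failure supplies a disc in $Q$. From these discs we build a lens-taut submanifold of $N[b]$ that carries positive index. We remove it and argue by induction on $I(Q)$. Sections \ref{sm} and \ref{regions} contain preliminaries, and Section \ref{apps} contains the applications.

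\section{Sutured Manifolds}\label{sm}

We use Scharlemann's form \cite{S1,S2} of Gabai's theory \cite{G1}, in the notation of \cite{T1}. Manifolds and surfaces are compact and oriented, and $\eta(\cdot)$ denotes a regular neighborhood. The boundary of a sutured manifold $(M,\gamma)$ is divided into annuli $A(\gamma)$, tori $T(\gamma)$, and a surface $R(\gamma)=R_-\sqcup R_+$. It is \defn{taut} if $M$ is irreducible, $R(\gamma)\cup T(\gamma)$ is incompressible, and each of $R_\pm$ minimizes the Thurston norm $x$ among homologous surfaces with the same boundary. Moving $T(\gamma)$ into $R_+$ does not affect tautness, so we always take $T(\gamma)=\varnothing$.

Let $\beta$ be a union of arcs running from $R_-$ to $R_+$. Then $(M,\gamma,\beta)$ is \defn{$\beta$-taut} exactly when the exterior of $\beta$, with a meridional suture added for each arc, is taut \cite[Lemma 2.3]{S2}. The words taut and lens-taut always refer to $(M,\gamma)$ with the arcs ignored.

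We need two standard facts.
\begin{itemize}
\item[(F1)] If a suture of a connected lens-taut manifold bounds a disc, then the taut summand is a ball with one suture.
\item[(F2)] If two lens-taut manifolds are glued by identifying components of $R_+$ in one with components of $R_-$ in the other, the result is lens-taut.
\end{itemize}
The first follows from the incompressibility of $R(\gamma)$. The second follows by applying \cite[Lemma 3.5]{G1} to the taut summands.

\begin{theorem}[Scharlemann]\label{hier}
Let $(X,\gamma,\beta)$ be connected and $\beta$-taut, with $\beta$ a non-empty union of arcs from $R_-$ to $R_+$. There is a sequence of $\beta$-taut decompositions
\[
X=X_0\xrightarrow{S_1}X_1\xrightarrow{S_2}\cdots\xrightarrow{S_n}X_n
\]
such that no component of $\partial S_i$ bounds a disc in $R(\gamma_{i-1})-\beta$, and $\partial X_n$ is a union of spheres. If $X_n$ is lens-taut, so is $X$.
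\end{theorem}

The sequence is the hierarchy of \cite[Definition 2.1, Theorem 2.5]{S2}; see also \cite{T1}. By \cite[Lemma 2.6]{S2}, tautness pulls back along any sequence of decompositions by surfaces of the types used there, unless the first manifold is a solid torus without sutures. To obtain the last assertion, replace the punctured lens spaces in $X_n$ by balls before applying that lemma.

\section{Parameterizing Surfaces and Regions}\label{regions}

Until the end of Section \ref{caps}, let $N$, $b$ and $Q$ be as in Theorem \ref{main}, and assume that conclusions (1) and (3) fail. In particular $I(Q)<2\mu$. Since no component of $Q$ has negative index, we may take $N$ connected.

Put $M=N[b]$ and orient $\beta$ from $R_-$ to $R_+$. We arrange that $\partial Q$ crosses $A(\gamma)$ in spanning arcs. The $\mu$ arcs in $A(b)$ are the \defn{strands}, and we think of them as running along $\beta$.

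Let $X$ be a connected submanifold of the interior of $M$, transverse to $Q$, with sutures $\gamma_X$. Suppose that $\beta\cap X$ consists of arcs $a_1<\dots<a_k$, listed in order along $\beta$, each running from $R_-(\gamma_X)$ to $R_+(\gamma_X)$. Suppose also that $Q$ crosses $A(\gamma_X)$ in spanning arcs. A \defn{piece} is a component of $Q\cap X$ or of the closure of $Q-X$. Let $n(p)$ and $\nu(p)$ count the arcs in which a piece $p$ meets $A(\gamma)$ and $A(\gamma_X)$ respectively. These arcs are the \defn{sides} of $p$. Define
\begin{equation}\label{index}
I(p)=n(p)\pm\nu(p)-2\chi(p),
\end{equation}
with the plus sign inside $X$ and the minus sign outside. This index is additive, and its total is $I(Q)$. A piece inside $X$ has an even number of sides, so it has negative index only if it is a disc without sides.

We call $X$ a \defn{region} if it is $\beta$-taut and every piece has non-negative index. For example, $M$ with a collar of its boundary removed is a region. Drilling out some of the arcs of a region, and adding their meridians to the sutures, gives another region. The pieces inside are unchanged, and the outside gains only strips of index zero.

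The endpoints of the arcs $a_i$ are the \defn{vertices} of $X$. A \defn{loop} is an arc of $Q\cap R(\gamma_X)$ joining a vertex to itself.

\begin{lemma}\label{ess}
\begin{enumerate}
\item[(a)] No disc in $N$ is bounded by an arc in $Q$ together with a subarc of a meridian of $\beta$, even if its interior is allowed to meet $Q$.
\item[(b)] No suture of $N$ bounds a disc in $N$.
\item[(c)] For a region $X$, the surface $Q\cap X$ is incompressible in $X\cap N$, and no circle of $Q\cap R(\gamma_X)$ bounds a disc in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use incompressibility to remove circles of intersection with $Q$. An outermost arc then cuts off a $b$-boundary compressing disc. If (b) failed, $N$ would be a ball with the single suture $b$, and an arc of $\partial Q\cap R_+$ would contradict (a). A curve contradicting (c) would bound a disc in $Q$. That disc has index $-2$. But it is a union of pieces, possibly together with a planar part of a piece in $X$ having at least two boundary circles, and all of these have non-negative index.
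\end{proof}

Let $\nu^+(X)$ be the sum of $\nu(p)$ over the pieces of positive index inside $X$. The \defn{complexity} of a region is
\[
c(X)=\big(I(Q\cap X),\,-\nu^+(X)\big),
\]
ordered lexicographically. Since $\nu^+(X)\leq2I(Q\cap X)$, only finitely many values occur. The next lemma is a variant of \cite[Lemmas 7.5 and 7.6]{S1} in which $Q$ is never altered.

\begin{lemma}\label{shrink}
Suppose that $S$ gives a $\beta$-taut decomposition of a region $X$, and that no component of $\partial S$ bounds a disc in $R(\gamma_X)-\beta$. Then each component of the decomposed manifold, with its sutures and arcs, is homeomorphic to a region $X'\subset X$ with $c(X')\leq c(X)$.
\end{lemma}

\begin{proof}
We work in $X\cap N$ and write $P=Q\cap X$ and $R=R(\gamma_X)\cap N$. Suppose that $P$ has a boundary compressing disc along $R$ whose arc in $P$ does not cut off a disc without sides. Remove a neighborhood of that disc from $X$. This changes $X$ by an isotopy and moves index 2 from the inside to the outside. It creates no piece of negative index, so it gives a region of smaller complexity. We may therefore assume that there is no such disc.

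By the usual innermost disc and outermost arc arguments, we can isotope $S$ so that $\partial S$ meets $\partial P$ minimally in the sutured annuli and:
\begin{enumerate}
\item[(i)] no circle of $S\cap P$ bounds a disc in $S$;
\item[(ii)] no arc of $S\cap P$, together with an arc in $R$, bounds a disc in $S$;
\item[(iii)] $\partial S$ and $\partial P$ form no bigon in $R$.
\end{enumerate}
Suppose that cutting $P$ along $S$ creates a disc without sides. By tautness, its boundary bounds a disc $D$ made of parts of $S$ and $R$ joined along $\partial S$. No circle of $\partial S$ lies in $D$: an innermost one would bound a disc in $R$, either directly or because $R$ is incompressible. An outermost arc of $\partial S$ in $D$ would contradict (ii) or (iii). By (i), $D$ does not lie in $S$. So $D\subset R$, and our disc was already a component of $P$, which is impossible.

Cutting along an arc of $S\cap P$ raises $\chi$ by one and creates two sides, so it preserves index. The same count shows that the strips of $Q\cap\eta(S)$ add nothing to the index outside. Discarded components add non-negative amounts to it. Hence any component $X'$ is a region, and $I(Q\cap X')\leq I(P)$.

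If equality holds, the discarded pieces have index zero, and we must check that $\nu^+$ has not dropped. Cut along the curves of $S\cap P$ one at a time. No cut destroys a side lying on a suture. So $\nu^+$ could drop only when a disc with two sides is split off a piece of positive index. What remains of that piece has the same number of sides as before, and no more of them lie on strands. Thus $\nu^+$ does not drop.
\end{proof}

A \defn{cap} is a disc $E$ in the interior of $M$ with the following properties.
\begin{itemize}
\item The arc $\beta$ meets $E$ always with the same sign, in interior points $w_1<\dots<w_k$ with $k\geq1$, and in at most one point $v\in\partial E$. These points are the vertices of $E$.
\item $Q\cap E$ consists of arcs, called \defn{edges}, each joining two distinct vertices.
\end{itemize}

\begin{lemma}\label{findcap}
Let $X$ be a region and $D\subset R(\gamma_X)$ a disc. If $D$ is bounded by a loop, or if $D$ contains a vertex and $\partial D$ misses $Q$, then there is a cap.
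\end{lemma}

\begin{proof}
If $D$ contains no loop and no circle of $Q\cap\partial X$, it is a cap. Otherwise take an innermost subdisc bounded by a loop or circle. By Lemma \ref{ess} it has a vertex in its interior. Push its boundary slightly inward, keeping the base vertex of the loop if there is one.
\end{proof}

\section{Combinatorics}\label{comb}

A \defn{lens disc of order $n$} for an arc $a$ of a region $X$ is a disc component of $Q\cap X$ with $2n$ sides, lying alternately along $a$ and in $A(\gamma_X)$. It runs $n$ times along $a$, always in the same direction.

\begin{proposition}\label{count}
Every region that meets $\beta$ has a loop or a lens disc.
\end{proposition}

\begin{proof}
Suppose that the region $X$ has neither. We show that $I(Q)\geq2\mu$, contrary to our assumption.

Call a component of $Q\cap X$ \defn{inner} if it meets $\beta$. Call the components of the closure of the rest of $Q$ \defn{outer}. An outer component is a union of pieces, so its index, given by (\ref{index}) with the minus sign, is non-negative. A \defn{seam} is an arc component of the frontier of an inner component. It joins two vertices. A seam is \defn{passing} if it joins $R_-(\gamma_X)$ to $R_+(\gamma_X)$, and \defn{turning} otherwise. It is \defn{long} if it crosses $\gamma_X$ at least twice.

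If $k=1$, every seam crosses $\gamma_X$, because there are no loops. So each inner component $q$ has $\nu(q)\geq n(q)$, and $\nu(q)\equiv n(q)$ modulo 2. If $q$ is a disc, the inequality is strict, because $q$ is not a lens disc. Hence $I(q)\geq2n(q)$, and summing gives $I(Q)\geq2\mu$.

Now let $k\geq2$. Write $\pi$, $t$ and $\ell$ for the numbers of passing, turning and long seams in the boundary of a component. Define $J$ by replacing $\nu$ with $\pi$ in (\ref{index}). The total of $J$ is still $I(Q)$.

Call the initial vertex of $a_1$ and the terminal vertex of $a_k$ \defn{special}. A passing seam is \defn{marked} if it has two special ends, or if it has one special end and is not long. Let $s$ count the marked seams in the boundary of a component.

\smallskip
\textbf{Claim 1:} Each inner component $q$ has $J(q)\geq2s(q)$.

We have $n(q)=\pi(q)+t(q)$, and $t(q)$ is even. So $J(q)=2\pi(q)+t(q)-2\chi(q)$, and the claim holds unless $q$ is a disc with all its seams passing and marked. In that case follow $\partial q$ in the direction of $\beta$. Each seam leads from the end of some $a_i$ to the beginning of some $a_j$, with $i=k$ or $j=1$. If $\partial q$ runs along any arc other than $a_k$, it therefore runs next along $a_1$, and from then on only along $a_1$. So $\partial q$ meets just one of the arcs. Its seams then have only one special end each, so none is long. Thus $q$ is a lens disc, a contradiction.

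\smallskip
\textbf{Claim 2:} If an outer component $p$ contains $f(p)$ of the $2\mu$ endpoints of the strands, then $f(p)\leq J(p)+2s(p)$.

We drop $p$ from the notation. Let $r$ be the number of arcs of $\partial Q\cap R(\gamma)$ in $p$. Then
\[
J=r+t-2\chi\qquad\text{and}\qquad J\geq I+2\ell\geq2\ell .
\]
The direction of travel along the sides of $p$ reverses exactly at those $r$ arcs and at the turning seams. Hence $r+t$ and $J$ are even. The $2r$ ends of the arcs are the $f$ strand endpoints together with both ends of each side in $A(\gamma-b)$. So $f$ is even and $f\leq2r$.

Each strand endpoint in $p$ is joined along its strand to the end of a seam at a special vertex. A turning seam has at most one such end, unless it is long, when it has at most two. A marked seam has at most two. An unmarked passing seam has at most one, and has none unless it is long. Therefore $f\leq t+\ell+2s$. Adding twice this inequality to $f\leq 2r$ gives
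\[
3f\leq2(r+t)+2\ell+4s\leq3J+4\chi+4s\leq3J+4(s+1).
\]
Since $f-J$ is even and at most $\frac43(s+1)$, it is at most $2s$. This proves the claim.

\smallskip
Each marked seam lies on one inner and one outer component. Summing the two claims gives $I(Q)\geq2\mu$.
\end{proof}

\begin{proposition}\label{capexists}
If $(M,\gamma-b)$ is not lens-taut, then there is a cap.
\end{proposition}

\begin{proof}
Call a region \defn{bad} if it is not lens-taut. Bad regions exist, and each contains an arc. By Theorem \ref{hier} and Lemma \ref{shrink}, some bad region of least complexity has a union of spheres as its boundary. Among these choose $X$ with the fewest arcs.

Suppose that an arc $a$ meets a piece of positive index inside $X$. Drilling out $a$ preserves the index and raises $\nu^+$. Therefore
\begin{equation}\label{drill}
X-\mathring\eta(a)\ \text{ is lens-taut.}
\end{equation}

\textbf{Claim 1:} $X$ has no lens disc.

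Let $q$ be a lens disc of order $n$ for $a$. If $n=1$, the frontier of $\eta(a\cup q)$ is a product disc. Decomposing along it is $\beta$-taut \cite[Lemma 4.2]{S1}, and yields a ball and a copy of $X$ without the arc $a$. By Lemma \ref{shrink} this contradicts the choice of $X$.

If $n\geq2$, then $q$ has positive index and (\ref{drill}) applies. The curve $\partial q$ is essential on a torus boundary component of $X-\mathring\eta(a)$, so the taut summand of that manifold is a solid torus. It follows that $X$ is a once-punctured connected sum of lens spaces. By (F1), every suture of $X$ is essential on the torus. It therefore separates the endpoints of $a$ and is crossed by every seam of $q$. Hence there is just one suture, and $X$ is lens-taut. This contradiction proves the claim.

\smallskip
Let $\mathcal B$ be the set of arcs having an endpoint in a component of $R(\gamma_X)$ that is neither a disc nor a sphere.

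\smallskip
\textbf{Claim 2:} A piece in $X$ that meets an arc of $\mathcal B$ is a disc with two sides, both along arcs of $\mathcal B$.

Let $a\in\mathcal B$. The boundary sphere containing the component in question has at least two disc components of $R(\gamma_X)$, and $a$ misses one of them. By (F1), $X-\mathring\eta(a)$ is not lens-taut. So by (\ref{drill}), every piece in $X$ meeting $a$ has index zero and is a disc with two sides. By Claim 1 its other side runs along an arc. That arc has its endpoints in the same components of $R(\gamma_X)$ as $a$, which proves the claim.

\smallskip
Suppose that some arc is not in $\mathcal B$. Drill out all the arcs of $\mathcal B$ and apply Proposition \ref{count}. By Claim 2, a lens disc in the drilled region would be a lens disc in $X$. So there is a loop. It lies in a disc or sphere component of $R(\gamma_X)$, and Lemma \ref{findcap} gives a cap.

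Otherwise every arc is in $\mathcal B$, and $R(\gamma_X)$ has a disc component $D$. By (F1) applied to $X\cap N$, this disc contains a vertex. By Claim 2, no arc of $Q\cap D$ joins a vertex to $\partial D$. So some vertex lies in a subdisc of $D$ whose boundary misses $Q$, and Lemma \ref{findcap} applies again.
\end{proof}

\section{Caps and Horizontal Surfaces}\label{caps}

We begin with a lemma that does not involve $Q$. Its homological argument is the one used for twisted homology products in \cite{FK,He}.

\begin{lemma}\label{layer}
Let $F$ be a connected surface other than the sphere. Attach a 1--handle with belt circle $m$ to $F\times[0,1]$ along $F\times\{1\}$, and let $\Sigma$ be the new upper boundary. Then attach a 2--handle along a curve $\alpha\subset\Sigma$ that cannot be isotoped off $m$. The resulting sutured manifold $L$, with $R_-=F\times\{0\}$, is lens-taut, and $R_+$ has no sphere component.
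\end{lemma}

\begin{proof}
The last assertion holds because $\alpha$ is essential and $\Sigma$ is not a closed torus. The surface $\Sigma$ splits $L$ into two compression bodies. An essential disc on the lower side is bounded by $m$, or by the boundary of a once-punctured torus containing $m$. The same holds on the upper side with $\alpha$ in place of $m$. If there are disjoint essential discs on the two sides, then $m$ and $\alpha$ lie in a common once-punctured torus. In that case $L$ is the connected sum of $F\times[0,1]$ and a lens space or $S^3$.

If there are no such discs, then $L$ is irreducible and $R_\pm$ are incompressible, by Casson and Gordon's form of Haken's lemma \cite[Lemma 1.1]{CG}. The group $G=\pi_1(L)$ of an irreducible 3--manifold with boundary is locally indicable \cite{Ho}. The integral group ring of a locally indicable group embeds in a skew field \cite{JL}. Let $K\supset\Z G$ be such a skew field.

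Each pair $(L,R_\pm)$ is built from one 1--handle and one 2--handle, so its chain complex in the universal cover is $\Z G\to\Z G$. Since $L$ is aspherical and $R_\pm$ is $\pi_1$-injective, $H_2(\widetilde L,\widetilde R_\pm)=0$. The boundary map is therefore non-zero, and so invertible over $K$. Hence $H_1(R_\pm;K)\to H_1(L;K)$ is an isomorphism.

Let $S$ be an incompressible norm-minimizing surface homologous to $R_\pm$, with the same boundary. After discarding components, $S$ divides $L$ into submanifolds $L_-\supset R_-$ and $L_+\supset R_+$. Both maps $H_1(L_\pm;K)\to H_1(L;K)$ are onto. By the Mayer--Vietoris sequence, so is $H_1(S;K)\to H_1(L;K)$. For a $\pi_1$-injective surface, the dimension of $H_1(\,\cdot\,;K)$ equals the Thurston norm. Thus $x(S)\geq x(R_\pm)$, and $L$ is taut.
\end{proof}

\begin{proposition}\label{capdone}
Assume that Theorem \ref{main} holds, in every taut sutured manifold, for surfaces of index less than $I(Q)$. If there is a cap, then $(M,\gamma-b)$ is lens-taut.
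\end{proposition}

\begin{proof}
Let $E$ be a cap. Exchanging $R_-$ and $R_+$ if necessary, we may assume that the boundary vertex $v$, if there is one, precedes $w_k$.

\smallskip
\textbf{Step 1: A disc for each vertex.} Cut $Q$ along the edges of $E$ into \defn{cells}. The sides of a cell are the arcs in which it meets $A(\gamma)$, and its index is the number of sides minus $2\chi$. These indices are even, and their sum is $I(Q)$. Orient the sides upward, from $R_-$ to $R_+$. All vertices have the same sign, so an arc of the boundary of a cell between consecutive sides joins two upper ends or two lower ends. We call it an \defn{upper} or \defn{lower arc} accordingly. Each edge occurs once as an upper arc and once as a lower arc.

Fix $j$ with $1\leq j\leq k$, and call an edge \defn{early} if both its vertices precede $w_j$. For a cell $p$ containing $f(p)$ strand endpoints, put
\[
f_j(p)=f(p)+2\,\#\{\text{early lower arcs}\}-2\,\#\{\text{early upper arcs}\}.
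\]
As in Section \ref{comb}, $f(p)$ is even. The sum of the $f_j(p)$ is $2\mu>I(Q)$, so some cell $\Delta_j$ has $f_j(\Delta_j)\geq I(\Delta_j)+2$.

Call a side \defn{low} if its lower end is a strand endpoint or lies on an early edge. Call it \defn{high} if its upper end is a strand endpoint. Every strand is cut at $w_j$ and at $w_k$. So a low side ends at or before $w_j$, a high side begins at $w_k$, and no side is both. It follows that $f_j(p)$ is at most the number of sides, minus twice the number of early upper arcs. Hence $\Delta_j$ is a disc, all its sides are low or high, and it has no early upper arc.

A lower arc leads from a low side to another low side, and an upper arc leads from a high side to another high side. So the sides of $\Delta_j$ are all low or all high. If they were all high, the lower arcs would be edges joining $w_k$ to itself. Thus they are all low, and \emph{every upper arc of $\Delta_j$ is an edge from $w_j$ to an earlier vertex}.

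Taking $j=1$, we see that $v$ exists and precedes $w_1$. Let $\beta_0$ be the initial segment of $\beta$ ending at $v$. For $j\geq1$, let $\beta_j$ be the segment joining $w_j$ to the preceding vertex.

\smallskip
\textbf{Step 2: A lens-taut submanifold.} Let $\rho\subset\partial M$ be the component of $R_-$ containing the initial point of $\beta$. By Lemma \ref{ess}(b) it is not a sphere. A regular neighborhood $Y_0$ of $\rho\cup\beta_0\cup E$ is a collar of $\rho$. Define
\[
Y_j=Y_{j-1}\cup\eta(\beta_j)\cup\eta(\Delta_j).
\]
This adds a 1--handle and a 2--handle. Let $F_j$ be the frontier of $Y_j$, and $\Sigma_j$ the frontier of $Y_{j-1}\cup\eta(\beta_j)$. In $\Sigma_j$ let $m_j$ be a meridian of $\beta_j$, and let $\alpha_j=\partial\Delta_j$. We show that $\alpha_j$ cannot be isotoped off $m_j$ in $\Sigma_j$.

For $j\geq2$, exactly half the sides of $\Delta_j$ run along $\beta_j$. No two of them are adjacent, since no edge joins $w_j$ or $w_{j-1}$ to itself. So $\alpha_j$ crosses $m_j$ always in the same direction. In particular both curves are non-separating, and the 1--handle is attached to a single component of $F_{j-1}$.

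For $j=1$, all lower arcs of $\Delta_1$ lie in $\rho$, and each arc of $\alpha_1-m_1$ contains exactly one of them. A bigon between $\alpha_1$ and $m_1$ would make such a lower arc a null-homotopic loop in $Y_0\cup\eta(\beta_1)$, and hence in $\rho$. It would then bound a disc in $\rho$, contrary to Lemma \ref{ess}(a). So there is no bigon.

By Lemma \ref{layer} and (F2), $Y=Y_k$ is lens-taut. Its frontier $F=F_k$ has no sphere component, has $\chi(F)=\chi(\rho)$, and meets $\beta$ once.

\smallskip
\textbf{Step 3: The complement is taut.} Let $N'$ be the closure of $N-Y$. Give it the sutured structure in which $F\cap N$ replaces $\rho\cap N$ in $R_-$, and let $b'$ be the suture in what remains of $A(b)$. The manifold $N'$ is irreducible, because $N$ is irreducible and $Y\cap N$ is connected and meets $\partial N$.

By Lemma \ref{ess}(b), $F\cap N$ has no disc component. It is homologous to $\rho\cap N$ and has the same norm, so the new $R_-$ is norm-minimizing. A compressible component of $F\cap N$ must therefore be an annulus or a closed torus. Lemma \ref{ess}(b) excludes the annulus. Thus $N'$ is taut unless $F\cap N$ has a torus component bounding a solid torus $V\subset N'$.

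We deal with that case by adding $V$ to $Y$. The upper side of $E$ misses $\alpha_1$, so all the points where $\beta$ leaves $Y_1$ lie on one component of $F_1$. The later handles are attached to that component and do not disconnect it, and the resulting component of $F$ meets $\beta$. So $\partial V$ is the other component of $F_1$. It consists of a copy of $\Delta_1$ and a once-punctured torus $T\subset\Sigma_1$ that is bounded by $\alpha_1$ and misses $\beta$. Adding $V$ amounts to attaching the first 2--handle along a meridian $\alpha'\subset T$ of $V$ instead of along $\alpha_1$.

The arcs of $m_1\cap T$ are essential in $T$. Isotope $\alpha'$ in $T$ to meet them minimally. If it missed one, then that arc, closed up by an arc in $\Delta_1$, would bound a meridian disc of $V$, contrary to Lemma \ref{ess}(a). A bigon between $\alpha'$ and $m_1$ would either lie in $T$ or contain a bigon between $\alpha_1$ and $m_1$. So $\alpha'$ cannot be isotoped off $m_1$, and Lemma \ref{layer} shows that the enlarged $Y$ is still lens-taut. We may thus assume that $N'$ is taut.

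\smallskip
\textbf{Step 4: The index drops.} A disc component of $Q\cap N'$ without sides is boundary-parallel. We remove all such components by isotopies of $F$ that enlarge $Y$. Every component of $Q\cap Y$ meets $\partial Q$ or is a closed component of $Q$, so none is a disc without sides. Put $Q'=Q\cap N'$. Then
\[
I(Q)=I(Q\cap Y)+I(Q'),
\]
and all components on the right have non-negative index. A disc in $Q$ bounded by a circle of $Q\cap F$ would contain a component that is a disc without sides. So $Q'$ is incompressible. It has no $b'$-boundary compressing disc, by Lemma \ref{ess}(a), and it crosses $b'$ exactly $\mu$ times.

Consider a component of $Q\cap Y$ containing the initial segment of a strand. It contains the edge leaving that strand at $w_k$, and this edge ends at an earlier vertex. Suppose that the component has index zero, so that it is a disc with two sides. Because all vertices have the same sign, an edge in this disc must join the two sides. The edges leaving the two sides at $w_k$ then cross each other, which is impossible. Therefore $I(Q')<I(Q)<2\mu$.

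By assumption, $N'[b']$ is lens-taut. Since $M=Y\cup_FN'[b']$, so is $M$, by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We induct on the non-negative integer $I(Q)$. Suppose that (1) and (3) fail. If (2) failed too, Proposition \ref{capexists} would give a cap. Proposition \ref{capdone} would then show that (2) holds.
\end{proof}

\section{Applications and Sharpness}\label{apps}

The first consequence is an analogue of Gabai's theorem \cite[Corollary 2.4]{G2} that norm-minimizing surfaces usually survive Dehn filling.

\begin{corollary}\label{decomp}
In Theorem \ref{main}, suppose that (1) and (3) fail. Let $S$ be a surface disjoint from $A(b)$ that gives a taut decomposition of $(N,\gamma)$, with no component of $\partial S$ bounding a disc in $R(\gamma)$. Then decomposing $(N[b],\gamma-b)$ along $S$ gives a lens-taut sutured manifold.
\end{corollary}

\begin{proof}
By Lemma \ref{shrink}, the component containing $\beta$ can be realized as a region $X$ with a single arc. The surface $Q\cap X$ has $\mu$ strands and index less than $2\mu$. By Lemma \ref{ess} it has no compressing or $b$-boundary compressing disc. Apply Theorem \ref{main} to $X\cap N$. The other components are already taut.
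\end{proof}

Write $\Delta(a,b)$ for the minimal intersection number of curves $a,b\subset\partial N$.

\begin{theorem}\label{distance}
Let $(N,b)$ be a taut sutured manifold with a single suture and incompressible boundary, and suppose that $N[b]$ is not lens-taut. Let $a\subset\partial N$ be a curve with $\Delta(a,b)>0$. Let $\widehat Q\subset N[a]$ be a connected orientable surface meeting the 2--handle in $q\geq1$ parallel copies of its core, such that $Q=\widehat Q\cap N$ is incompressible and boundary-incompressible. Then
\[
\Delta(a,b)\leq2-2\chi(\widehat Q)/q .
\]
In particular $\widehat Q$ is not a sphere or disc, and $\Delta(a,b)=2$ if it is an annulus or torus.
\end{theorem}

\begin{proof}
Isotope $\partial Q$ to meet $b$ minimally. A $b$-boundary compressing disc would meet $Q$ in an inessential arc. Since $\partial N$ is incompressible, there would then be a bigon between $\partial Q$ and $b$. So conclusion (3) of Theorem \ref{main} holds, and
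\[
2q-2\chi(\widehat Q)=-2\chi(Q)\geq|\partial Q\cap b|\geq q\,\Delta(a,b).
\]
The last assertions follow because $b$ separates, so that $\Delta(a,b)$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{QZ}]
If $N[a]$ is reducible, this is a result of Scharlemann and Wu \cite[Corollary 4.4]{SW}. Otherwise choose an essential disc $\widehat Q\subset N[a]$ meeting the 2--handle as few times as possible. It must meet the handle, since $N$ is simple, and $\widehat Q\cap N$ is incompressible and boundary-incompressible \cite[Section 2]{LZ}. As $N[b]$ has compressible boundary, it is not lens-taut. Theorem \ref{distance} now shows that $\Delta(a,b)=0$.
\end{proof}

\begin{example}\label{sharp}
Let $N$ be a solid torus with two sutures, each meeting a meridian disc $Q$ in $p\geq2$ points of the same sign. Then $I(Q)=2\mu-2$, and $N[b]$ is a punctured lens space. So lens summands do occur.

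For sharpness, let $F$ be any connected surface other than a sphere or disc, and let $F^\circ$ be $F$ with an open disc removed. Let $Z$ be the product of a once-punctured torus with $S^1$. Divide $\partial Z$ into two annuli $A$ and $A'$ whose cores meet the $S^1$ factor once. Form $N$ by gluing $Z$ along $A$ to $F^\circ\times[0,1]$, over the new boundary circle. The sutures are the core $b$ of $A'$ and the curves $\partial F\times\{1/2\}$. Decomposing along the product annulus $A$ gives a product and $Z$ with two essential sutures, so $N$ is taut. But $N[b]=(F\times[0,1])\,\#\,T^3$ is not lens-taut.

Take an essential vertical annulus in $Z$, which meets $A$ in two arcs. Attach to these arcs a rectangle $\lambda\times[0,1]$, where the arc $\lambda\subset F^\circ$ closes up to an essential loop in $F$. Call the result $Q$. Both parts of $Q$ are incompressible, and neither can be boundary compressed along $A$ or $A'$. An outermost arc argument with $A$ then shows that conclusion (1) fails. Here $\chi(Q)=-1$ and $|\partial Q\cap\gamma|=|\partial Q\cap b|=2$. So equality holds in (3), with both surfaces adjacent to $b$ homeomorphic to $F^\circ$.
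\end{example}

\begin{thebibliography}{99}

\bibitem[CG]{CG} A. Casson and C. Gordon, `Reducing Heegaard splittings.' {\em Topology Appl.} 27 (1987), 275--283.

\bibitem[DH]{DH} A. Duncan and J. Howie, `The genus problem for one-relator products of locally indicable groups.' {\em Math. Z.} 208 (1991), 225--237.

\bibitem[FK]{FK} S. Friedl and T. Kim, `Taut sutured manifolds and twisted homology.' arXiv:1209.0254.

\bibitem[G1]{G1} D. Gabai, `Foliations and the topology of 3-manifolds.' {\em J. Differential Geom.} 18 (1983), 445--503.

\bibitem[G2]{G2} D. Gabai, `Foliations and the topology of 3-manifolds. II.' {\em J. Differential Geom.} 26 (1987), 461--478.

\bibitem[Gu]{Gu} Q. Guo, `Reducible handle additions along separating slopes.' arXiv:2610.08145.

\bibitem[He]{He} G. Herrmann, `Sutured manifolds and $L^2$-Betti numbers.' arXiv:1804.09519.

\bibitem[Ho]{Ho} J. Howie, `On locally indicable groups.' {\em Math. Z.} 180 (1982), 445--461.

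\bibitem[JL]{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, `The strong Atiyah and L\"uck approximation conjectures for one-relator groups.' {\em Math. Ann.} 376 (2020), 1741--1793.

\bibitem[L]{L} M. Lackenby, `Surfaces, surgery and unknotting operations.' {\em Math. Ann.} 308 (1997), 615--632.

\bibitem[LW]{LW} L. Louder and H. Wilton, `Stackings and the $W$-cycles conjecture.' {\em Canad. Math. Bull.} 60 (2017), 604--612.

\bibitem[LZ]{LZ} H. Lou and M. Zhang, `$\partial$-reducible handle additions.' arXiv:1810.09649.

\bibitem[S1]{S1} M. Scharlemann, `Sutured manifolds and generalized Thurston norms.' {\em J. Differential Geom.} 29 (1989), 557--614.

\bibitem[S2]{S2} M. Scharlemann, `Producing reducible 3-manifolds by surgery on a knot.' {\em Topology} 29 (1990), 481--500.

\bibitem[SW]{SW} M. Scharlemann and Y.-Q. Wu, `Hyperbolic manifolds and degenerating handle additions.' {\em J. Austral. Math. Soc. Ser. A} 55 (1993), 72--89.

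\bibitem[T1]{T1} S. Taylor, `Band-taut sutured manifolds.' {\em Algebr. Geom. Topol.} 14 (2014), 157--215.

\bibitem[T2]{T2} S. Taylor, `Comparing 2-handle additions to a genus 2 boundary component.' arXiv:0806.1572.

\bibitem[T3]{T3} S. Taylor, `Exceptional surgeries on knots with exceptional classes.' arXiv:1305.1597.

\end{thebibliography}
\end{document}
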